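\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Trace forms]{Elementary proofs of the Min\'a\v{c}--Reichstein
theorems on trace forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a finite Galois extension, where $K$ contains a primitive
$4$th root of unity. Min\'a\v{c} and Reichstein showed that its trace form
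is Witt equivalent to a scaled Pfister form, and determined the Galois
groups for which this form can be non-hyperbolic. We give short proofs
of both theorems from textbook facts. No valuation theory is needed, and
the appeal to Iwasawa's classification of modular groups is replaced by
an induction whose step is linear algebra over $\bbF_2$.
\end{abstract}

\maketitle

\section{Introduction}

A finite Galois extension of fields $L/K$ of characteristic $\neq 2$
carries a non-degenerate quadratic form $q_{L/K}(x)=\tr_{L/K}(x^2)$,
called its trace form. One would like to know how this form is constrained
by the Galois group; see~\cite{dek,kr,ccmt}. When $K$ contains $\sqrt{-1}$,
J.~Min\'a\v{c} and Z.~Reichstein~\cite[Theorems 1.2 and 1.3]{mr} obtained
two general answers. The purpose of this paper is to prove both
more simply.

For a group $T$, let $T^n$ be the subgroup generated by all $n$th powers.
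The Frattini subgroup of a finite $2$-group $S$ is $S^2$, and its
\emph{Frattini rank} is $\dim_{\bbF_2}S/S^2$. Every field below contains
a primitive $4$th root of unity, so signs play no role in the Pfister form
$\pf{a_1,\dots,a_r}=\gen{1,a_1}\otimes\dots\otimes\gen{1,a_r}$.
The first theorem had been conjectured by M.~Epkenhans.

\begin{thm}\label{thm1}
Let $G$ be a finite group whose Sylow $2$-subgroup $S$ has Frattini rank
$r$, and let $L/K$ be a $G$-Galois extension. If $K$ contains a primitive
$4$th root of unity, then there are $a_1,\dots,a_r\in K^*$ such that
$q_{L/K}$ is Witt equivalent to $\gen{|S|}\otimes\pf{a_1,\dots,a_r}$.
\end{thm}

The second theorem says when this Witt class can be non-zero.

\begin{thm}\label{thm2}
For a finite group $G$ with Sylow $2$-subgroup $S$ and an integer
$m\geq2$, the following are equivalent.

\smallskip
(a) Some $S$-Galois extension $E/F$, with a primitive $2^m$th root of
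unity in $F$, has a non-hyperbolic trace form.

\smallskip
(b) Some $G$-Galois extension $L/K$, with a primitive $2^m$th root of
unity in $K$, has a non-hyperbolic trace form.

\smallskip
(c) For each subgroup $T\subset S$, the group $T/T^{2^m}$ is abelian.

\smallskip
(d) $S$ is generated by an abelian normal subgroup $A$ and an element $t$
such that, for some $s\geq m$, one has $tat^{-1}=a^{1+2^s}$ for all $a\in A$.
\end{thm}

Let us compare our arguments with the original ones.

In~\cite{mr}, Theorem~\ref{thm1} is derived from a lemma of Serre and from
Rost's descent theorem for Pfister forms~\cite{rost}. We keep this outline
and prove both ingredients directly. Serre's lemma comes down to one
eigenspace decomposition, and the descent is done by moving the entries
of the Pfister form into $K$ one at a time.

The larger saving is in Theorem~\ref{thm2}, where~\cite{mr} draws on three
substantial bodies of work. First, (b)~$\Rightarrow$~(c) is deduced there
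from the main theorem of Kang and Reichstein~\cite{kr}. We write down an
isotropic vector instead. Secondly, (c)~$\Rightarrow$~(d) rests on a
theorem of Lubotzky and Mann~\cite[Theorem 4.3.1]{lm}, on Iwasawa's
classification of modular $p$-groups~\cite{iwasawa,napolitani}, and on a
further argument to obtain $s\geq m$. (For proofs of the classification
see~\cite[Section 2.3]{schmidt} and~\cite[\S73]{bj}. The later
paper~\cite{ks} relies on the same two theorems.) We prove the implication
by a single induction, which gives $s\geq m$ at the same time and does not
involve subgroup lattices. Thirdly, (d)~$\Rightarrow$~(a) is proved
in~\cite{mr} by a series of reductions, followed by a theorem of Engler
and Koenigsmann~\cite{ek} on $2$-henselian fields. We use one explicit
radical extension.

Apart from Galois theory and the rudiments of quadratic forms and
$2$-groups, we assume only the textbook facts (Q1), (Q2), (P1) and (P2)
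stated in Sections~\ref{sect.orth} and~\ref{sect.powerful}. No result
of~\cite{mr} or~\cite{kr} is used.

Sections~\ref{sect.orth} and~\ref{sect.thm1} contain the proof of
Theorem~\ref{thm1}. Section~\ref{sect.powerful} supplies two lemmas for
Theorem~\ref{thm2}, whose proof occupies
Sections~\ref{sect.abc}--\ref{sect.da}.

\section{Orthogonal actions of 2-groups}\label{sect.orth}

We write $\cong$ for isometry and $\sim$ for Witt equivalence. Since $-1$
is a square, $q\perp q\sim0$ for every non-degenerate form $q$. We shall
use the following facts; see~\cite[VII.2.7, X.1.7, X.1.8]{lam}.

\begin{itemize}
\item[(Q1)] (Springer) An anisotropic form stays anisotropic over every
field extension of odd degree.
\item[(Q2)] An isotropic Pfister form is hyperbolic. If a Pfister form
$\pi$ represents $y\neq0$, then $y\pi\cong\pi$.
\end{itemize}

The statement of the next lemma, and the induction through a subgroup of
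index $2$, are due to Serre; see~\cite[Lemma 2.1]{mr}.

\begin{lem}\label{lem.serre}
Let a finite $2$-group $S$ act by isometries on a non-degenerate quadratic
space $(V,q)$ over a field containing $\sqrt{-1}$. Then $V$ is the
orthogonal sum of the fixed space $V^{S^2}$ and a hyperbolic space
(possibly zero).
\end{lem}

\begin{proof}
We may assume $S\neq1$. Let $H$ be a subgroup of index $2$. By induction
on $|S|$ the lemma holds for $H$. Replacing $V$ by $V^{H^2}$ and $S$ by
$S/H^2$, we may therefore assume that $H$ is elementary abelian. Now every
square $g^2$ has order at most $2$ and is central: if $g\in H$ it is
trivial, and otherwise it commutes with $H$ and $g$, which generate $S$.

Thus $V$ is the orthogonal sum of the joint eigenspaces of the squares,
and these are $S$-stable. One of them is $V^{S^2}$. On any other, some
$g\in S$ satisfies $g^2=-1$. Such a space is the sum of the two eigenspaces
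of $g$, on which $q(v)=q(gv)=-q(v)$. They are totally isotropic, so their
sum is hyperbolic.
\end{proof}

\begin{cor}\label{cor.2group}
Let $E/F$ be an $S$-Galois extension, where $S$ is a $2$-group of Frattini
rank $r$ and $\sqrt{-1}\in F$. Write
$E^{S^2}=F(\sqrt{b_1},\dots,\sqrt{b_r})$. Then

\smallskip
(a) $q_{E/F}\sim q_{E/F}|_{E^{S^2}}\cong\gen{|S|}\otimes\pf{b_1,\dots,b_r}$.

\smallskip
(b) $q_{E/F}$ is hyperbolic if and only if $\tr_{E/F}(w^2)=0$ for some
non-zero $w\in E^{S^2}$.
\end{cor}

\begin{proof}
The $2^r$ products $x$ of distinct $\sqrt{b_j}$ are eigenvectors of $S$ for
distinct characters $S\to\{\pm1\}$. Hence they form an orthogonal basis of
$E^{S^2}$, and $q_{E/F}(x)=|S|x^2$. With Lemma~\ref{lem.serre} this gives
(a). Part (b) follows from (a) and (Q2).
\end{proof}

\section{End of the proof of Theorem~\ref{thm1}}\label{sect.thm1}

The following descent property is known; see~\cite[Section 3]{rost}. Our
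proof borrows the exchange of entries from the pure subform theorem and
its extension by Elman and Lam~\cite{el}.

\begin{lem}\label{lem.descent}
Let $K_1/K$ be a field extension of odd degree and $\varphi$ a
non-degenerate form over $K$. If $\varphi_{K_1}\sim\pf{b_1,\dots,b_r}$ with
$b_l\in K_1^*$, then $\varphi\sim\pf{a_1,\dots,a_r}$ for some $a_l\in K^*$.
\end{lem}

\begin{proof}
Put $\pi_l=\pf{b_1,\dots,b_l}$ and $\pi_0=\gen{1}$. By (Q1) it suffices to
rewrite $\pi_r$ with all entries in $K$. If $\pi_r$ is isotropic, then
$\pi_r\cong\pf{1,\dots,1}$ by (Q2). So let $\pi_r$ be anisotropic, and
suppose that $b_1,\dots,b_j\in K$, where $0\leq j<r$. We have
\[
\pi_r\cong\pi_j\perp\psi,\qquad
\psi=b_{j+1}\pi_j\perp b_{j+2}\pi_{j+1}\perp\dots\perp b_r\pi_{r-1}.
\]
By (Q1), the anisotropic part of the $K$-form $\varphi\perp-\pi_j$ becomes
isometric to $\psi$ over $K_1$. Hence $\psi$ represents some $a\in K^*$,
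say $a=\sum_{l>j}b_ly_l$, where $y_l$ is a value of $\pi_{l-1}$.

By (Q2), replacing $b_l$ by $b_ly_l$ whenever $y_l\neq0$ changes none of
the forms $\pi_1,\dots,\pi_r$ up to isometry. After reordering
$b_{j+1},\dots,b_r$, we then have $a=b_{j+1}+\dots+b_h$ for some $h$. Any
two entries $b,b'$ satisfy $b+b'\neq0$, because $\pi_r$ is anisotropic,
and so $\pf{b,b'}\cong\pf{b+b',bb'}$. Applying this $h-j-1$ times, we make
the $(j+1)$st entry equal to $a$ without changing the first $j$ entries.
The lemma follows by induction on $j$.
\end{proof}

We can now prove Theorem~\ref{thm1}. The field $K_1=L^S$ has odd degree
over $K$. Since $L/K$ is Galois, the $K_1$-algebra $L\otimes_KK_1$ is a
product of $[K_1:K]$ copies of $L$. Their trace forms cancel in pairs,
leaving
\begin{equation}\label{e.sylow}
(q_{L/K})_{K_1}\sim q_{L/K_1};
\end{equation}
cf.~\cite[6.1.1]{bs}. By Corollary~\ref{cor.2group}(a),
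Lemma~\ref{lem.descent} applies to $\varphi=\gen{|S|}\otimes q_{L/K}$, and
the theorem follows. \qed

\section{Powerful groups and alternating maps}\label{sect.powerful}

A finite $2$-group $S$ is \emph{powerful} if $S/S^4$ is abelian~\cite{lm}.
Put $S_j=S^{2^j}$, and similarly for other groups. We need the first
properties of a powerful group $S$, valid for all $j,l\geq0$;
see~\cite[Lemma 2.4 and Theorem 2.7]{ddms}.

\begin{itemize}
\item[(P1)] $S_{j+1}=(S_j)^2$ and $[S,S_j]\subset S_{j+2}$.
\item[(P2)] The map $x\mapsto x^{2^j}$ induces a surjective homomorphism
$S_l/S_{l+1}\to S_{l+j}/S_{l+j+1}$.
\end{itemize}

Let $V$ be the $\bbF_2$-vector space $S/S^2$, let $\bar x\in V$ be the
class of $x\in S$, and let $p_j\colon V\to S_j/S_{j+1}$ be the linear map
given by (P2). Our first lemma lifts each plane in $V$ to an analogue of a
pure subgroup of an abelian group. It begins with the usual successive
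approximation for extracting roots in powerful groups.

\begin{lem}\label{lem.pure}
Suppose every subgroup of $S$ is powerful. Then every $2$-dimensional
subspace $U\subset V$ is the image of a subgroup $H\subset S$ such that
$H\cap S_j=H_j$ for all $j$.
\end{lem}

\begin{proof}
We first show that each $v\in\Ker p_j$ has a representative $x$ with
$x^{2^j}=1$. For $x\in S$ and $w\in S_l$, (P1) gives $(xw)^2=x^2w'$ with
$w'\equiv w^2\bmod S_{l+2}$. Iterating this and using (P2), we get
\[
(xw)^{2^j}\equiv x^{2^j}w^{2^j}\pmod{S_{l+j+1}}.
\]
If $x$ represents $v$ and $x^{2^j}\in S_{l+j}$ with $l\geq1$, then by (P2)
we can choose $w\in S_l$ so that the right side is trivial modulo
$S_{l+j+1}$. The element $xw$ still represents $v$. Starting from $l=1$
and repeating, we reach the required representative.

The subspaces $U\cap\Ker p_j$ form an increasing chain ending in $U$.
Choose a basis $v_1,v_2$ of $U$ such that each of them is spanned by a
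subset of this basis. Lift $v_i$ to $x_i$ so that $x_i^{2^j}=1$ for the
least $j$ with $p_j(v_i)=0$, and put $H=\gen{x_1,x_2}$. For every $j$, the
group $H_j/H_{j+1}$ is generated by $x_1^{2^j}$ and $x_2^{2^j}$, by (P2)
applied to $H$. Those of these two elements that differ from $1$ are
linearly independent in $S_j/S_{j+1}$. Hence $H_j\cap S_{j+1}=H_{j+1}$,
and induction on $j$ finishes the proof.
\end{proof}

The second lemma is modelled on the familiar fact that a Lie algebra in
which every subspace is a subalgebra has bracket
$\lambda(x)y-\lambda(y)x$ for a linear form $\lambda$;
cf.~\cite[1.7]{milnor}.

\begin{lem}\label{lem.linear}
Let $p\colon V\to Z$ be a linear map of finite $\bbF_2$-vector spaces, and
let $c\colon V\times V\to Z$ be an alternating bilinear map such that
$c(v,v')\in\Span(p(v),p(v'))$ for all $v,v'$. Then there is a linear form
$\lambda$ on $V$ with
\[
c(v,v')=\lambda(v)p(v')+\lambda(v')p(v).
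\]
\end{lem}

\begin{proof}
Extend a basis of $\Ker p$ to a basis $(e_i)$ of $V$. The non-zero vectors
among the $z_i=p(e_i)$ are linearly independent. For $j\neq i$ with
$z_j\neq0$, let $\alpha_{ij}$ be the coefficient of $z_j$ in $c(e_i,e_j)$.
If $l$ is a third index with $z_l\neq0$, then $\alpha_{ij}$ and
$\alpha_{il}$ are the coefficients of $z_j$ and $z_l$ in
$c(e_i,e_j+e_l)\in\Span(z_i,z_j+z_l)$, so they are equal. Let
$\lambda(e_i)$ be the common value of the $\alpha_{ij}$, or $0$ if there
are none. The formula holds on pairs of basis vectors, hence everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm2} (a) $\Longrightarrow$ (b)
$\Longrightarrow$ (c)}\label{sect.abc}

(a) $\Longrightarrow$ (b): As in~\cite{kr,mr}, we pass to a generic
extension, by the standard ``no-name'' argument. Let $k\subset F$ be the
subfield generated by a primitive $2^m$th root of unity. Let $G$ permute
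variables $X_g$, $g\in G$, by translation, and put $L=k(X_g:g\in G)$ and
$K=L^G$.

Let $S$ act on $E'=E(X_g:g\in G)$ through both the coefficients and the
variables, and let $F'$ be the fixed field. By Galois descent, the
$E$-span of the $X_g$ has a basis $Y_1,\dots,Y_{|G|}$ fixed by $S$. Thus
$F'=F(Y_1,\dots,Y_{|G|})$ is purely transcendental over $F$, and $q_{E/F}$
remains non-hyperbolic over $F'$. Since $S$ acts faithfully on $E$ and on
$L$, we have $EF'=E'=LF'$. Comparing degrees gives
\[
E\otimes_FF'\simeq E'\simeq L\otimes_{L^S}F'.
\]
Hence $q_{L/L^S}$ is not hyperbolic, and by~\eqref{e.sylow} neither is
$q_{L/K}$.

\smallskip
(b) $\Longrightarrow$ (c): Let $L/K$ be as in (b), and suppose that
$\sigma,\tau\in T\subset S$ do not commute modulo $T^{2^m}$. We may replace
$T$ by $\gen{\sigma,\tau}$. Choose a normal subgroup $N\supset T^{2^m}$ of
$T$, maximal such that $P=T/N$ is non-abelian. The commutator subgroup of
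$P$ contains a central element $z$ of order $2$, and $P/\gen{z}$ is
abelian. Therefore $\sigma\tau=z\tau\sigma$ in $P$.

Put $F=L^T$. On the non-zero $F$-vector space $\{x\in L^N: z(x)=-x\}$ the
operators $\sigma$ and $\tau$ anticommute, and their orders divide $2^m$.
As $F$ contains the $2^m$th roots of unity, the commuting operators
$\sigma$ and $\tau^2$ have a common eigenvector $x$ there, with
$\tau^2(x)=\beta^2x$ for some $\beta\in F^*$. Then $y=\tau(x)/(\beta x)$
satisfies
\[
\sigma(y)=-y,\qquad \tau(y)=y^{-1}.
\]
Every element of $T$ sends $y$ to $\pm y^{\pm1}$, so $y$ is fixed by $T^2$.
With $i=\sqrt{-1}$, put $w=y+iy^{-1}+1-i\in L^{T^2}$. Then $w\neq0$,
because $w+\sigma(w)=2(1-i)$, and
\[
w^2=(y^2-y^{-2})+2(1-i)(y+iy^{-1}).
\]
The first summand changes sign under $\tau$ and the second under $\sigma$.
Thus $\tr_{L/F}(w^2)=0$, and $q_{L/F}$ is hyperbolic by
Corollary~\ref{cor.2group}(b). A totally isotropic subspace of half the
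dimension for $q_{L/F}$ is also one for $q_{L/K}=\tr_{F/K}\circ q_{L/F}$.
So $q_{L/K}$ is hyperbolic, a contradiction. \qed

\begin{remark}
This reproves the theorem of Kang and Reichstein~\cite{kr}: if $S$ has a
non-abelian subgroup $T$ of exponent $e$ and $K$ contains a primitive $e$th
root of unity, then $q_{L/K}$ is hyperbolic. Indeed, $e=2^m$ with
$m\geq2$, and $T$ violates (c).
\end{remark}

\section{Proof of Theorem~\ref{thm2} (c) $\Longrightarrow$ (d)}
\label{sect.cd}

For the induction it is convenient to allow a more general exponent than
$1+2^s$.

\begin{prop}\label{prop.iwasawa}
Let $S$ be a finite $2$-group satisfying (c). Then there are an abelian
subgroup $A$, an element $t$ and a positive integer $u\equiv1\pmod{2^m}$
such that $S=\gen{A,t}$ and $tat^{-1}=a^u$ for all $a\in A$.
\end{prop}

This implies (d). Indeed, $A$ is normal, and after adding $2^m|S|$ to $u$
we may assume $u>1$. Let $2^s$ be the largest power of $2$ dividing $u-1$.
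As $s\geq m\geq2$, the integers $u$ and $1+2^s$ generate the same cyclic
$2$-group of units modulo any power of $2$. So it suffices to replace $t$
by a suitable odd power.

\begin{proof}[Proof of Proposition~\ref{prop.iwasawa}]
We use induction on $|S|$, and may assume that $S$ is non-abelian.
By (c), all subgroups of $S$ are powerful; we keep the notation of
Section~\ref{sect.powerful}. Let $k$ be maximal with $Z=S_k\neq1$. Then
$k\geq m$, because $S/S_m$ is abelian. The exponent of $S$ is $2^{k+1}$,
and $Z$ is central and elementary abelian by (P1). Write
$p=p_k\colon V\to Z$, so that $p(\bar x)=x^{2^k}$. We shall twice use that
\begin{equation}\label{e.power}
(xy)^u=x^uy^u\quad\text{if $[x,y]\in Z$ and $u\equiv1\pmod4$,}
\end{equation}
which holds because $\binom u2$ is even.

\smallskip
\emph{Step 1: the error term.} Condition (c) passes to $S/Z$. By induction
there are a subgroup $B\supset Z$, an element $t$ and a positive integer
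$u\equiv1\pmod{2^m}$ such that $S=\gen{B,t}$ and
\begin{equation}\label{e.approx}
[a,b]\in Z,\qquad f(b):=b^{-u}\,tbt^{-1}\in Z\qquad(a,b\in B).
\end{equation}
We may assume $\bar t\neq0$: otherwise $B=S$, so $S/Z$ is abelian, and we
can take $u=1$ and any $t\notin S^2$. Choose $b_1,\dots,b_d\in B$ such that
$\bar t,\bar b_1,\dots,\bar b_d$ is a basis of $V$, and replace $B$ by
$\gen{b_1,\dots,b_d,Z}$. We still have $S=\gen{B,t}$ and~\eqref{e.approx},
so $B$ is normal and $S/B$ is cyclic. Moreover, $B/B^2Z$ now maps
isomorphically onto a complement of $\bbF_2\bar t$ in $V$.

The commutator map $B\times B\to Z$ is bimultiplicative, and
$f\colon B\to Z$ is a homomorphism by~\eqref{e.power}. Both depend only on
classes modulo $B^2Z$. Hence there is an alternating bilinear map
$c\colon V\times V\to Z$ with
\[
c(\bar a,\bar b)=[a,b],\qquad c(\bar t,\bar b)=f(b)\qquad(a,b\in B).
\]
Every $g\in S$ has the form $at^n$ with $a\in B$ and $n\geq0$. Since $u$ is
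odd,
\begin{equation}\label{e.conj}
gbg^{-1}=b^{u^n}[a,b]f(b)^n=b^{u^n}c(\bar g,\bar b)\qquad(b\in B).
\end{equation}

\smallskip
\emph{Step 2: the error term comes from a linear form.} Let $U\subset V$ be
a plane, and lift it to $H$ as in Lemma~\ref{lem.pure}. The group
$H/(H\cap B)$ is cyclic and $U$ is not, so some $b\in H\cap B$ has
$\bar b\neq0$. Choose $g\in H$ such that $\bar g,\bar b$ is a basis of $U$.
By~\eqref{e.conj},
\[
c(\bar g,\bar b)\in H\cap Z=H_k=p(U).
\]
As $c$ is alternating, $c(U,U)\subset p(U)$. Thus Lemma~\ref{lem.linear}
applies. We regard the resulting $\lambda$ as a function on $S$ with values
in $\{0,1\}$. Replace $u$ by $u+2^k\lambda(t)$, which is still congruent to
$1$ modulo $2^m$. Then
\begin{equation}\label{e.exact}
[a,b]=b^{2^k\lambda(a)}a^{2^k\lambda(b)},\qquad
tbt^{-1}=b^u\,t^{2^k\lambda(b)}\qquad(a,b\in B).
\end{equation}

\smallskip
\emph{Step 3: removing the error term.} By~\eqref{e.exact}, the subgroup
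$B_0=\{b\in B:\lambda(b)=0\}$ is abelian, and $t$ acts on it as the $u$th
power map. If $B_0=B$, we are done. Otherwise pick $y\in B\setminus B_0$.
Then $S=\gen{B_0,y,t}$ and
\[
yby^{-1}=b^{1+2^k}\quad(b\in B_0),\qquad tyt^{-1}=y^u\,t^{2^k}.
\]

Suppose first that $u\equiv1\pmod{2^{k+1}}$. Then $t$ centralizes $B_0$,
and the last relation becomes $yty^{-1}=t^{1+2^k}$. The proposition holds
with the subgroup $\gen{B_0,t}$, the element $y$ and the integer $1+2^k$.

Otherwise there is a power $n$ of $2$ such that
$n(u-1)\equiv2^k\pmod{2^{k+1}}$. Since $u\equiv1\pmod4$, we also have
$u^n\equiv1+2^k\pmod{2^{k+1}}$. Put $x=yt^n$. It acts on $B_0$ with
exponent $(1+2^k)^2\equiv1\pmod{2^{k+1}}$, so $A=\gen{B_0,x}$ is abelian.
The elements $y$ and $t^n$ commute modulo $Z$, because
$u^n\equiv1\pmod{2^k}$. Hence~\eqref{e.power} gives
\[
x^u=y^u\,t^{nu}=y^u\,t^{2^k}t^n=txt^{-1}.
\]
Thus $t$ acts on all of $A$ as the $u$th power map, and $S=\gen{A,t}$.
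\end{proof}

\section{End of the proof of Theorem~\ref{thm2}: (d) $\Longrightarrow$ (a)}
\label{sect.da}

We use a version in several variables of a radical extension considered by
Serre; see~\cite[Example 6.1]{kr}.

Let $a_1,\dots,a_d$ generate $A$, and choose $n>s$ so large that
$A^{2^n}=1$ and $t^{2^{n-s}}=1$. Let $\zeta$ be a complex primitive $2^n$th
root of unity and $\omega=\zeta^{2^{n-s}}$, a primitive $2^s$th root of
unity. Take independent variables $y_1,\dots,y_d$, put $x_j=y_j^{2^n}$, and
let
\[
M=\bbQ(\zeta)(y_1,\dots,y_d),\qquad F=\bbQ(\omega)(x_1,\dots,x_d).
\]
Since $s\geq2$, the extension $M/F$ is Galois with group
\[
\Gamma=\gen{\sigma_1,\dots,\sigma_d}\rtimes\gen{\tau}
\simeq(\bbZ/2^n)^d\rtimes\bbZ/2^{n-s},\qquad
\tau\sigma_j\tau^{-1}=\sigma_j^{1+2^s}.
\]
Here $\sigma_j$ multiplies $y_j$ by $\zeta$ and fixes $\zeta$ and the other
variables, while $\tau$ fixes the variables and sends $\zeta$ to
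$\zeta^{1+2^s}$. As $\Gamma$ has $d+1$ generators,
$M^{\Gamma^2}=F(\sqrt\omega,\sqrt{x_1},\dots,\sqrt{x_d})$.

The form $\pf{\omega,x_1,\dots,x_d}$ is anisotropic over $F$. Indeed,
$\gen{1,\omega}$ is anisotropic over $\bbQ(\omega)$. If a form $\varphi$ is
anisotropic over a field $k$, then its value at a non-zero vector over
$k[x]$ is a non-zero polynomial of even degree, so $\varphi\perp x\varphi$
is anisotropic over $k(x)$. By Corollary~\ref{cor.2group}(a), we conclude
that $q_{M/F}$ is anisotropic on $M^{\Gamma^2}$.

By (d), the assignment $\sigma_j\mapsto a_j$, $\tau\mapsto t$ defines a
surjection $\Gamma\to S$. The fixed field $E$ of its kernel is an
$S$-Galois extension of $F$, and $E^{S^2}\subset M^{\Gamma^2}$. For
$0\neq w\in E^{S^2}$ we therefore have
\[
[M:E]\,\tr_{E/F}(w^2)=\tr_{M/F}(w^2)\neq0.
\]
By Corollary~\ref{cor.2group}(b), $q_{E/F}$ is not hyperbolic. Since
$s\geq m$, the field $F$ contains a primitive $2^m$th root of unity. This
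proves (a), and with it Theorem~\ref{thm2}. \qed

\begin{remark}
If this $E/F$ is used in the proof of (a) $\Longrightarrow$ (b), the
resulting field $L$ is purely transcendental over the $2^m$th cyclotomic
field. So we also recover the refinement, noted in~\cite{mr}, that $K$ in
(b) can be taken of characteristic $0$ and without a primitive $2^{m+1}$th
root of unity.
\end{remark}

\end{document}
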